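\documentclass[oneside, 12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\uf}{\mathrm{uf}}

\title{Uniform Nielsen fixed-point theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

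\begin{document}

\begin{abstract}
  We define a uniform Reidemeister class $\RR(f)$ for every uniformly continuous self-map $f$ of a complete Riemannian manifold $M$ of bounded geometry. For $\dim M\ge 3$, and for uniformly simply-connected surfaces, we prove that $\RR(f)$ vanishes exactly when $f$ is uniformly homotopic to a map whose displacement is bounded away from zero. This removes the uniformness, the simple connectivity and the bound on the displacement from the uniform Lefschetz theorem of Kato, Kishimoto and Tsutaya. We also determine which sets of uniformly isolated fixed-points, with which indices, occur in a uniform homotopy class. For $\dim M\ge 3$, a weaker class is the complete obstruction to removing the fixed-points in the ordinary sense. For a lift of a self-map of a closed manifold, the vanishing of each class is decided by the stabilizers of the essential Nielsen classes.
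\end{abstract}

\maketitle


\section{Introduction}

\subsection{Classical Wecken theorem}

A self-map of a simply-connected closed manifold can be deformed to a fixed-point-free map precisely when its Lefschetz number is zero; see Fadell \cite{F}. When there is a fundamental group, the indices have to be added up in each Nielsen class separately. The outcome is the Reidemeister trace, and Wecken \cite{We} proved that it is the only obstruction in dimension at least three (see also \cite{J1}). The purpose of this paper is to prove a theorem of this form for all uniformly continuous self-maps of manifolds of bounded geometry.

\subsection{Previous work on noncompact manifolds}

Throughout, $M$ is a connected complete Riemannian manifold without boundary, of dimension $n\ge 2$, with bounded sectional curvature and positive injectivity radius. It need not be orientable. A \emph{uniform homotopy} is a uniformly continuous map $M\times[0,1]\to M$. The \emph{displacement} of $f\colon M\to M$ is the function $d(x,f(x))$, and its supremum is denoted by $d(f,1)$. Following \cite{KKT2}, we call $f$ \emph{strongly fixed-point-free} if the infimum of the displacement is positive.

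The idea of studying Lefschetz-Nielsen theory under bounded geometry, and the role of amenability in it, go back to Weinberger \cite{W}. He showed that the Euler class in bounded de Rham cohomology is the obstruction to a unit vector field with bounded derivative (we quote this from \cite{KKT1}), a result which concerns maps $C^1$-close to the identity. Fixed-point formulas and existence theorems for special maps of noncompact spaces, such as isometries and open maps, are given in \cite{HW,AM}.

The work closest to ours is that of Kato, Kishimoto and Tsutaya \cite{KKT2}. They construct a uniform Lefschetz class $\LL(f)$ in the uniformly finite homology $H_0^\uf(M)$ of Block and Weinberger \cite{BW}. They prove \cite[Theorem 1.2]{KKT2} that it is the complete obstruction to making a uniformly continuous map $f$ strongly fixed-point-free by a uniform homotopy, under three hypotheses:

\begin{itemize}
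  \item $M$ is \emph{uniform}, that is, any point can be carried to any other by a member of a fixed family of homeomorphisms which, together with their inverses, are equicontinuous. (The condition on the inverses is implicit in \cite[Definition 7.1]{KKT2}; it is used in \cite[Lemma 7.5]{KKT2}.)

  \item $M$ is simply-connected.

  \item $d(f,1)<\infty$.
\end{itemize}

\noindent They also suggest that there should be a theory for maps with $d(f,1)=\infty$ which allows infinitely many fixed-points. We give such a theory and remove all three hypotheses.

\subsection{Uniform Wecken theorem}

Let $f\colon M\to M$ be uniformly continuous, and let $\Lambda_f$ be the space of paths $\gamma$ in $M$ with $\gamma(1)=f(\gamma(0))$. We define a group $\HH(f)$, which is a $0$-th uniformly finite homology of $\Lambda_f$ with sizes measured in $M$, and the \emph{uniform Reidemeister class} $\RR(f)\in\HH(f)$. We say that $M$ is \emph{uniformly simply-connected} if for every $r>0$ there is $r'>0$ such that every loop in a ball of radius $r$ contracts in the concentric ball of radius $r'$. Our main theorem is the following.

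\begin{theorem}
  [Theorem \ref{main late}]
  \label{main}
  Suppose that $\dim M\ge 3$ or that $M$ is a uniformly simply-connected surface. A uniformly continuous map $f\colon M\to M$ is uniformly homotopic to a strongly fixed-point-free map if and only if $\RR(f)=0$.
\end{theorem}

The statement is false for general surfaces (Remark \ref{surface remark}). Theorem \ref{main} is the case $S=\emptyset$ of a realization theorem. A set is \emph{separated} if the distances between its points have a positive lower bound, and a map is \emph{regular} if its fixed-points are uniformly isolated in the sense of Definition \ref{regular}.

\begin{theorem}
  [Theorem \ref{realization late}]
  \label{realization}
  Let $M$ and $f$ be as in Theorem \ref{main}, let $S\subset M$ be separated, and let $m\colon S\to\Z$ be bounded. Then $f$ is uniformly homotopic to a regular map with fixed-point set $S$ and index function $m$ if and only if
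  \[
    \RR(f)=\Bigl[\sum_{x\in S}m(x)\gamma_x\Bigr]
  \]
  for some equicontinuous family of paths $\gamma_x$ from $x$ to $f(x)$.
\end{theorem}

Taking initial points of paths gives a map $\HH(f)\to H_0^\uf(M)$, and the image of $\RR(f)$ extends $\LL(f)$ to arbitrary $M$ and $f$. This map is an isomorphism if $M$ is uniformly simply-connected and $d(f,1)<\infty$. Since uniform simply-connected manifolds are uniformly simply-connected, Theorem \ref{main} contains \cite[Theorem 1.2]{KKT2} in every dimension $n\ge 2$ (Corollary \ref{Lefschetz}).

The passage from $\LL(f)$ to $\RR(f)$ is needed as soon as any one of the three hypotheses is dropped. For simple connectivity, this is classical. For the displacement, it is shown by the map $x\mapsto 2x$ of $\R^n$. For uniformness, Example \ref{counterexample} gives an isometry $f$ of a simply-connected $5$-manifold with $d(f,1)<\infty$, $\LL(f)=0$ and $\RR(f)\ne 0$.

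\subsection{Ordinary fixed-points}

If $\RR(f)\ne 0$, every map uniformly homotopic to $f$ has points of arbitrarily small displacement, but it need not have a fixed-point. To decide when a fixed-point is forced, we allow unbounded coefficients in the definition of $\HH(f)$. This gives a group $\overline{\HH}(f)$ and a class $\overline{\RR}(f)$, the image of $\RR(f)$.

\begin{theorem}
  [Theorem \ref{free late}]
  \label{free}
  Suppose that $\dim M\ge 3$. A uniformly continuous map $f\colon M\to M$ is uniformly homotopic to a fixed-point-free map if and only if $\overline{\RR}(f)=0$.
\end{theorem}

Under the hypotheses of \cite{KKT2}, the class $\overline{\RR}(f)$ vanishes whenever $M$ is noncompact. Thus, for $\dim M\ge 3$, an ordinary fixed-point is never forced in that setting (Corollary \ref{never forced}).

\subsection{Galois coverings}

Theorem \ref{covering} decides the vanishing of both classes for every lift of a self-map of a closed manifold to a Galois covering. For the universal cover it gives a trichotomy. Recall that a group is \emph{locally finite} if its finitely generated subgroups are finite. The homotopies below are not assumed to be equivariant.

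\begin{corollary}
  [Corollary \ref{trichotomy late}]
  \label{trichotomy}
  Let $M$ be the universal cover of a closed connected manifold $N$ of dimension at least three, and let $f$ be a lift of a self-map of $N$. Let $i(f)$ be the index of the image of $\Fix(f)$ in $N$, and let $G_f$ be the group of deck transformations commuting with $f$.
  \begin{enumerate}
    \item If $i(f)=0$ or $G_f$ is nonamenable, then $f$ is uniformly homotopic to a strongly fixed-point-free map.

    \item If $i(f)\ne 0$ and $G_f$ is amenable but not locally finite, then $f$ is uniformly homotopic to a fixed-point-free map, but not to a strongly fixed-point-free one.

    \item If $i(f)\ne 0$ and $G_f$ is locally finite, then every map uniformly homotopic to $f$ has a fixed-point.
  \end{enumerate}
\end{corollary}

\subsection{Maps of finite type and local deformations}

The proof in \cite{KKT2} applies obstruction theory to the Fadell-Neuwirth bundle, and the three hypotheses serve to compare all fibers with a single one. We work with the fixed-points directly. In Section \ref{finite type section}, we deform $f$ to a map having finitely many local models with respect to a triangulation. A topological construction can then be made once for each model and copied, and the result is uniformly continuous without any estimate. This plays the part that the Ascoli-Arzel\`a theorem plays in \cite{KKT2}. Section \ref{class section} defines $\RR(f)$, Section \ref{local section} provides the local constructions, and Section \ref{Wecken section} applies them in finitely many rounds. Section \ref{computation section} contains the computations.

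Several ingredients are known. The use of $\Lambda_f$ comes from intersection theory \cite{HQ,KW}. The local creation and cancellation of fixed-points belong to classical Nielsen theory; in particular, Lemma \ref{cancellation} is a form of the local Wecken theorem of Fadell and Husseini \cite{FH}. Cancelling infinitely many local obstructions along a uniformly finite $1$-chain is an idea of Block and Weinberger \cite{BW}, see also Whyte \cite{Wh}. Perturbing in finitely many rounds to obtain uniform general position is familiar from Donaldson \cite{D}.


\section{Maps of finite type}\label{finite type section}

In this section, we introduce maps with finitely many local models, and we deform an arbitrary uniformly continuous map to such a map with isolated fixed-points.

\subsection{Bounded geometry}

We write $I=[0,1]$, $B_r(x)$ for the closed ball, and $N_r(A)$ for the open $r$-neighborhood. A family of maps is \emph{equicontinuous} if its members have a common modulus of uniform continuity. A quantity attached to the members of a family is \emph{bounded} if it has a bound independent of the member. A family of points $\{x_i\}$ is \emph{separated} if $\inf_{i\ne j}d(x_i,x_j)>0$. It is \emph{uniformly locally finite} if for each $r$, the number of $i$ with $x_i\in B_r(x)$ is bounded independently of $x$. We use the following facts freely.

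\begin{itemize}
  \item Separated families in $M$ or $M\times I$ are uniformly locally finite, by volume comparison.

  \item Given $r$, a uniformly locally finite family can be colored with finitely many colors so that members of the same color are more than $r$ apart. This is the greedy coloring of a graph of bounded degree.

  \item Equicontinuous maps on a geodesic space send sets of bounded diameter to sets of bounded diameter. In particular, the tracks $H(x,-)$ of a uniform homotopy have bounded diameter.
\end{itemize}

Fix $0<\rho<1$ so small that $10\rho$ is less than the injectivity radius, every $\exp_x$ is $2$-biLipschitz on the ball of radius $10\rho$, and the point $[x,y]_t=\exp_x(t\exp_x^{-1}y)$ is a uniformly continuous function of $(x,y,t)$ for $d(x,y)\le 10\rho$ and $t\in I$. Such a $\rho$ exists by Jacobi field comparison. Two uniformly continuous self-maps at distance at most $10\rho$ are then uniformly homotopic along geodesics.

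By Bowditch \cite{B} (see also \cite{BDG}), $M$ has a smooth triangulation of bounded vertex degree which is biLipschitz for the path metric making every simplex regular with unit edges. We fix one. From now on, a \emph{triangulation} is an iterated barycentric subdivision of it, and \emph{subdividing} means passing to a finer such triangulation. These have the same properties, and their mesh tends to zero. The cover by open stars of vertices has a positive Lebesgue number, because barycentric coordinates are uniformly Lipschitz.

\begin{lemma}
  \label{distortion}
  For each triangulation there is $C\ge 1$ with the following properties.
  \begin{enumerate}
    \item If $d(x,y)<1/C$, there is a point $z$ within distance $Cd(x,y)$ of both $x$ and $y$ which shares a simplex with $x$ and shares a simplex with $y$.

    \item Every simplicial isomorphism $\psi$ between subcomplexes of $M$ satisfies
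    \[
      \min\{d(\psi(x),\psi(y)),1\}\le Cd(x,y).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Identify a point with its vector of barycentric coordinates, and let $\|\cdot\|$ be the $\ell^1$-norm. Then $\|x-y\|$ is at most $2$ and at most a constant multiple of $d(x,y)$. If $\|x-y\|<2$, the coordinatewise minimum $w$ of $x$ and $y$ has norm $1-\|x-y\|/2>0$. The point $z=w/\|w\|$ shares a simplex with each of $x,y$, and $\|x-z\|,\|y-z\|\le\|x-y\|$. This proves (1), and shows that $\|x-y\|$ is biLipschitz equivalent to $\min\{d(x,y),1\}$. Since $\psi$ preserves $\|x-y\|$, we get (2).
\end{proof}

\subsection{Patches and moves}

Let $P$ be a compact connected polyhedron. Two maps $u,u'\colon P\to M$ are \emph{congruent} if $u'=\psi\circ u$ for a simplicial isomorphism $\psi$ between the smallest subcomplexes containing their images.

\begin{definition}
  A family of maps $P\to M$ has \emph{finite type} if it meets finitely many congruence classes. A map $f\colon M\to M$ has \emph{finite type} if the family $\{f\circ\phi\}$ does, where $\phi$ ranges over the simplicial embeddings $\Delta^n\to M$. For a homotopy $H$ we use the family $\{H\circ(\phi\times 1)\}$.
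\end{definition}

Finite type is preserved by subdividing. By Lemma \ref{distortion} (2), a family of finite type is equicontinuous. Hence, by Lemma \ref{distortion} (1), maps and homotopies of finite type are uniformly continuous.

A \emph{patch} for $f$ is a pair $(K,L)$ of finite subcomplexes such that $L$ is a union of $n$-simplices and $L\cup f(L)\subset K$. It may be \emph{marked} with a finite list of integers and of paths in $K$. An \emph{isomorphism} of patches is a simplicial isomorphism of pairs which commutes with $f$ on $L$ and respects the markings. A \emph{move} on a patch is a homotopy $L\times I\to K$ which starts at $f|_L$ and is stationary outside a compact subset of $\Int L$. By invariance of domain, an isomorphism preserves $\Int L$. So conjugating by it carries a move to a move, and it preserves the fixed-points in $\Int L$ of the resulting map together with their indices.

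\begin{lemma}
  \label{copy}
  Let $f$ have finite type, and let $\{(K_i,L_i)\}$ be marked patches. Suppose that the diameters of the $K_i$, the lengths of the lists and the marking integers are bounded, and that the marking paths form a family of finite type.
  \begin{enumerate}
    \item The patches fall into finitely many isomorphism classes.

    \item Suppose that the sets $\Int L_i$ are disjoint. Choose a move on one representative of each class, and copy it to every other patch of the class by an isomorphism. These moves, extended by the stationary homotopy, form a homotopy of finite type. In particular, it is uniform and ends at a map of finite type.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The number of simplices of $K_i$ is bounded, so there are finitely many pairs $(K_i,L_i)$ up to simplicial isomorphism. A congruence class contains only finitely many maps into a given finite complex. Hence, once $(K_i,L_i)$ is identified with one of these pairs, there are finitely many possibilities for $f|_{L_i}$ and for the marking. This proves (1). The homotopy in (2) is continuous, as each move is stationary near the frontier of $L_i$. On each $n$-simplex, it is either stationary or congruent to the restriction of one of finitely many moves to a simplex. This proves (2).
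\end{proof}

\subsection{Regular maps}

The following is a slight strengthening of the tameness of \cite{KKT1,KKT2}.

\begin{definition}
  \label{regular}
  A uniformly continuous map $f\colon M\to M$ is \emph{regular} if $\Fix(f)$ is separated and, for every $\delta>0$, the displacement has a positive lower bound on $M-N_\delta(\Fix(f))$.
\end{definition}

A uniformly continuous map is thus strongly fixed-point-free if and only if it is regular and has no fixed-point.

\begin{lemma}
  \label{discrete}
  A map $f$ of finite type with discrete fixed-point set is regular.
\end{lemma}

\begin{proof}
  For each $x$ with $d(x,f(x))\le 1$, let $L_x$ be the union of the $n$-simplices meeting $B_1(x)$, and complete it to a patch of bounded diameter. There are finitely many isomorphism classes of these patches. In a representative $(K,L)$, the set $L\cap\Fix(f)$ is finite, and by compactness a point of $L$ with sufficiently small displacement is as close to this set as we wish. By Lemma \ref{distortion} (2), the resulting bounds pass to all the patches.
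\end{proof}

In the next lemma, $X$ is either $M$ with a triangulation, or $M\times I$ with the product of a triangulation and a finite subdivision of $I$. Let $p\colon X\to M$ be the projection, and let $Z$ be the $(n-1)$-skeleton of $X$.

\begin{lemma}
  \label{general position}
  For every uniformly continuous map $F\colon X\to M$ and every $\eta>0$, there is a uniformly continuous map $F'\colon X\to M$ with $\sup d(F,F')<\eta$ and $\inf_Zd(p,F')>0$.
\end{lemma}

\begin{proof}
  Assume $\eta<\rho$. Choose $r<\rho/6$ such that $F$ sends sets of diameter at most $6r$ to sets of diameter at most $\rho$. Take a maximal $r$-separated set $\{y_i\}$ in $X$. If $d(p(y_i),F(y_i))>4\rho$, then every $F'$ within $\eta$ of $F$ satisfies $d(p,F')>\rho$ on $B_r(y_i)$, and we discard $i$. For the remaining $i$, both $p$ and any such $F'$ send $B_{3r}(y_i)$ into $B_{6\rho}(p(y_i))$, where we use normal coordinates. Color the remaining $y_i$ with finitely many colors so that points of the same color are more than $6r$ apart.

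  Let $F'$ be uniformly continuous with $\sup d(F,F')<\eta$, and fix a color and $0<\eta'<\rho$. For $i$ of this color, the maps $u_i=F'-p\colon B_{3r}(y_i)\to\R^n$ are bounded and equicontinuous. So there are $\ell$ and $\ell$-Lipschitz maps $w_i$ with $|u_i-w_i|\le\eta'/4$; for instance, replace each coordinate $u$ by $\inf_y(u(y)+\ell'd(-,y))$ with $\ell'$ large. The set $Z\cap B_r(y_i)$ is covered by $O(\epsilon^{1-n})$ sets of diameter $\epsilon$. Hence the $\epsilon$-neighborhood of its image under $w_i$ has volume $O(\epsilon)$, uniformly in $i$. For a small $\epsilon$ independent of $i$, we can therefore choose $a_i$ outside this neighborhood with $|a_i|\le\eta'/4$. Replace $u_i$ by
  \[
    (1-\chi_i)u_i+\chi_i(w_i-a_i),
  \]
  where $\chi_i\colon X\to I$ is $(1/r)$-Lipschitz, equal to $1$ on $B_r(y_i)$ and to $0$ outside $B_{2r}(y_i)$. The new map is uniformly continuous, lies within $\eta'$ of $F'$, and has distance at least $\epsilon/2$ from $p$ on each $Z\cap B_r(y_i)$ of this color.

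  Start with $F$ and treat the colors one after another. At each step, take $\eta'$ so small that the total change remains less than $\eta$ and the earlier lower bounds remain positive.
\end{proof}

\begin{proposition}
  \label{approximation}
  Every uniformly continuous map $f\colon M\to M$ is uniformly homotopic to a regular map of finite type whose displacement has a positive lower bound on the $(n-1)$-skeleton.
\end{proposition}

\begin{proof}
  Let $T$ be the triangulation. By Lemma \ref{general position}, we may assume that the displacement is at least $\epsilon$ on its $(n-1)$-skeleton, where $0<\epsilon<\rho$. Let $T'$ be a subdivision of mesh less than $\epsilon/2$. Since the open stars of $T'$ have a positive Lebesgue number, $f$ has a simplicial approximation $f'\colon T''\to T'$ for some subdivision $T''$. It lies within $\epsilon/2$ of $f$. It has finite type with respect to $T$, because on an $n$-simplex of $T$ it is determined by a map from a bounded number of vertices to the $T'$-vertices of a $T$-subcomplex of bounded size. In particular, $f'$ is uniformly homotopic to $f$.

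  For each $n$-simplex $\sigma$ of $T$ containing a fixed-point of $f'$, take a patch $(K_\sigma,\sigma)$ of bounded diameter with $f'(\sigma)\subset\Int K_\sigma$. There is no fixed-point on $\partial\sigma$, so transversality gives a move after which $\sigma$ contains finitely many fixed-points. Now apply Lemmas \ref{copy} and \ref{discrete}.
\end{proof}


\section{Uniform Reidemeister class}\label{class section}

In this section, we define the classes $\RR(f)$ and $\overline{\RR}(f)$ and prove that they are invariant under uniform homotopy.

\subsection{Twisted loop space}

Let $f\colon M\to M$ be uniformly continuous, and give
\[
  \Lambda_f=\{\gamma\colon I\to M\mid\gamma(1)=f(\gamma(0))\}
\]
the topology of uniform convergence. Its constant paths are the paths $c_x$ at the fixed-points $x$. A family $\{\gamma_i\}$ in $\Lambda_f$ is \emph{uniform} if it is equicontinuous and $\{\gamma_i(0)\}$ is uniformly locally finite. Two families $\{\gamma_i\}$ and $\{\gamma_i'\}$ are \emph{linked} if there are paths $s\mapsto\gamma_{i,s}$ in $\Lambda_f$ from $\gamma_i$ to $\gamma_i'$ such that the sets $\bigcup_s\gamma_{i,s}(I)\subset M$ have bounded diameter. This is an equivalence relation on uniform families with a given index set.

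For example, let $\{\gamma_i\}$ be uniform and let $\{\alpha_i\}$ be an equicontinuous family of paths with $\alpha_i(0)=\gamma_i(0)$. Writing a bar for the reversed path, the family
\begin{equation}
  \label{slide}
  \{\bar{\alpha}_i\cdot\gamma_i\cdot(f\circ\alpha_i)\}
\end{equation}
is uniform and linked to $\{\gamma_i\}$, and its initial points are the points $\alpha_i(1)$.

Let $\overline{C}(f)$ be the group of formal sums $\sum_im_i\gamma_i$, regarded as functions $\Lambda_f\to\Z$, where $\{\gamma_i\}$ is uniform and $m_i\in\Z$. Let $\overline{D}(f)$ be the subgroup of sums
\[
  \sum_im_i(\gamma_i'-\gamma_i),
\]
where $\{\gamma_i\}$ and $\{\gamma_i'\}$ are linked uniform families. Define $C(f)$ and $D(f)$ in the same way with the additional requirement that the $m_i$ be bounded.

\begin{definition}
  We set $\HH(f)=C(f)/D(f)$ and $\overline{\HH}(f)=\overline{C}(f)/\overline{D}(f)$.
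\end{definition}

A uniform homotopy $H$ from $f$ to $g$ defines a map
\[
  H_*\colon\Lambda_f\to\Lambda_g,\quad\gamma\mapsto\gamma\cdot H(\gamma(0),-),
\]
which preserves uniform families and linked families. It induces maps $\HH(f)\to\HH(g)$ and $\overline{\HH}(f)\to\overline{\HH}(g)$. These are compatible with concatenation of homotopies, and the reversed homotopy induces their inverses.

\subsection{Uniform homotopy invariance}

Let $f$ be regular. In normal coordinates at a fixed-point $x$, the index $\ind_x(f)$ is the degree of $(u-f(u))/|u-f(u)|$ on a sphere whose radius can be taken independent of $x$. These maps of spheres are equicontinuous, so the Ascoli-Arzel\`a theorem shows that they have finitely many degrees. Thus we can define
\[
  z(f)=\sum_{x\in\Fix(f)}\ind_x(f)\,c_x\in C(f).
\]

\begin{proposition}
  \label{invariance}
  Let $H$ be a uniform homotopy from a regular map $f_0$ to a map $f_1$.
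  \begin{enumerate}
    \item If $f_1$ is regular, then $z(f_1)-H_*z(f_0)\in D(f_1)$.

    \item If $f_1$ has no fixed-point, then $H_*z(f_0)\in\overline{D}(f_1)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Put $\Omega=\{(x,t)\mid d(x,H(x,t))<3\rho\}$. For $(x,t)\in\Omega$, let $\omega(x,t)\in\Lambda_{f_1}$ be the short geodesic from $x$ to $H(x,t)$ followed by $H(x,-)|_{[t,1]}$. The map $\omega$ is continuous, and its values form an equicontinuous family. We have $\omega(x,0)=H_*c_x$ for $x\in\Fix(f_0)$ and $\omega(x,1)=c_x$ for $x\in\Fix(f_1)$.

  Choose $0<\delta<\rho$ such that for $k=0,1$, the sets $B_{2\delta}(x)\times\{k\}$ with $x\in\Fix(f_k)$ are disjoint and lie in $\Omega$. Choose $0<\eta<\rho$ less than the displacement of $f_k$ outside $N_\delta(\Fix(f_k))$ for $k=0,1$. Take a product cell structure on $M\times I$ whose cells have diameter less than $\delta$ and on whose cells $d(x,H(x,t))$ varies by less than $\rho$. Apply Lemma \ref{general position} to $H$ and $\eta$ to get $H'$, and write $H_k'=H'(-,k)$.

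  Call an $(n+1)$-cell $e=\sigma\times J$ \emph{active} if $H'(x,t)=x$ at some point of $e$. Then $e\subset\Omega$, and $\sigma\cup H'(e)$ lies within $4\rho$ of the barycenter of $\sigma$. In normal coordinates there, put $u_e(x,t)=x-H'(x,t)$. The coordinates orient $\sigma$. We orient $e$ as $J\times\sigma$ and give its $n$-faces $c$ the boundary orientation. Let $a(e,c)$ be the degree of
  \[
    u_e/|u_e|\colon\partial c\to S^{n-1}.
  \]
  These maps are equicontinuous on the standard cells, so the integers $a(e,c)$ are bounded. They do not depend on the coordinates. Indeed, sliding $H'(x,t)$ towards $x$ along the geodesic deforms $u_e/|u_e|$ to the direction of the tangent vector $-\exp_x^{-1}H'(x,t)$, and a change of orientation affects both the source and the target. We have the following.
  \begin{itemize}
    \item $\sum_ca(e,c)=0$, since $\partial\partial e=0$.

    \item If $c$ is a common face of $e$ and $e'$ and $a(e,c)\ne 0$, then $u_e$ vanishes somewhere on $c$. So $e'$ is active, and $a(e',c)=-a(e,c)$.

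    \item If $c=\sigma\times\{k\}$ with $k=0,1$, then $a(e,c)=(-1)^{k+1}\ind(H_k',\sigma)$, where $\ind(H_k',\sigma)$ is the total fixed-point index in $\sigma$.
  \end{itemize}
  Let $b_e,b_c,b_\sigma$ denote barycenters. Since $\omega$ is continuous on each active cell, the sum
  \[
    \sum_{e\text{ active}}\ \sum_{c\subset e}a(e,c)\bigl(\omega(b_c)-\omega(b_e)\bigr)
  \]
  belongs to $D(f_1)$. By the three properties above, it is equal to
  \[
    \sum_\sigma\ind(H_1',\sigma)\,\omega(b_\sigma,1)-\sum_\sigma\ind(H_0',\sigma)\,\omega(b_\sigma,0).
  \]
  The geodesic homotopy from $f_k$ to $H_k'$ has no fixed-point outside $N_\delta(\Fix(f_k))$. So each $\sigma$ with $\ind(H_k',\sigma)\ne 0$ lies in $B_{2\delta}(x)$ for a unique $x\in\Fix(f_k)$, and the indices of the simplices belonging to $x$ add up to $\ind_x(f_k)$. Moving $b_\sigma$ to $x$ inside this ball, we see that the two sums are congruent modulo $D(f_1)$ to $z(f_1)$ and $H_*z(f_0)$, respectively.

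  (2) Choose $\delta$, $\eta$ and the cell structure as above, with the conditions for $k=0$ only. Ordinary general position gives a continuous map $H'$ which differs from $p$ everywhere on the $(n-1)$-skeleton and satisfies
  \[
    d(H(x,t),H'(x,t))<\min\{\eta,d(x,f_1(x))\}.
  \]
  Then $H_1'$ has no fixed-point. The integers $a(e,c)$ may now be unbounded, but the families of paths are still uniform and linked, because $\omega$ is defined by $H$. The same computation proves (2).
\end{proof}

\begin{definition}
  Let $f\colon M\to M$ be uniformly continuous, and let $H$ be a uniform homotopy from a regular map $g$ to $f$. The \emph{uniform Reidemeister class} of $f$ is
  \[
    \RR(f)=[H_*z(g)]\in\HH(f).
  \]
  Its image in $\overline{\HH}(f)$ is denoted by $\overline{\RR}(f)$.
\end{definition}

Such an $H$ exists by Proposition \ref{approximation}. Two choices concatenate to a uniform homotopy between regular maps, so the class is well defined by Proposition \ref{invariance} (1). The definition and Proposition \ref{invariance} (2) give the following.

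\begin{corollary}
  \label{necessity}
  A uniform homotopy $H$ from $f$ to $g$ satisfies $H_*\RR(f)=\RR(g)$. If $g$ is strongly fixed-point-free, then $\RR(f)=0$. If $g$ is fixed-point-free, then $\overline{\RR}(f)=0$.
\end{corollary}

\begin{example}
  \label{classical}
  Suppose that $M$ is closed, or that the displacement of $f$ tends to infinity at infinity. Then every uniform family in $\Lambda_f$ is finite, so $\HH(f)=\overline{\HH}(f)$ is the free abelian group on the path components of $\Lambda_f$. The coefficients of $\RR(f)$ are the indices of the Nielsen classes. Thus $\RR(f)$ is the classical Reidemeister trace.
\end{example}


\section{Local deformations}\label{local section}

In this section, we give three constructions in which no uniformity is required. Let $U\subset V$ be open subsets of $M$, and let $f\colon U\to V$ be continuous. A \emph{deformation} of $f$ is a homotopy $U\times I\to V$ which starts at $f$ and is stationary outside a compact subset of $U$. A \emph{Nielsen path} is a path $\alpha$ in $U$ between fixed-points such that $f\circ\alpha$ is homotopic to $\alpha$ in $V$ relative to the endpoints.

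\begin{lemma}
  \label{creation}
  Suppose that $f$ has no fixed-point. Let $x\in U$, let $\gamma$ be a path in $V$ from $x$ to $f(x)$, and let $m\in\Z$. There is a deformation $H$ of $f$ to a map $g$ with exactly two fixed-points $x,x'$, of indices $m,-m$, such that $H_*\gamma$, $c_x$ and $c_{x'}$ lie in one path component of
  \[
    \{\beta\colon I\to V\mid\beta(0)\in U,\ \beta(1)=g(\beta(0))\}.
  \]
\end{lemma}

\begin{proof}
  Take a chart $\R^n\cong E\subset U$ centered at $x$ with $f(E)\cap E=\emptyset$, and a point $y\in E$ with $|y|=4$. Since $n\ge 2$, the path $\gamma$ is homotopic relative to its endpoints to the segment from $0$ to $y$ followed by a path $\beta$ which misses $\{|u|\le 3\}$. The map $u\mapsto u-y$ from the unit sphere to $\R^n-0$ has degree zero. So Hopf's extension theorem gives a map $h\colon\{|u|\le 1\}\to\R^n$ which is constantly $y$ on the unit sphere and has exactly two fixed-points $0,x'$, of indices $m,-m$.

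  Put $\kappa(u)=3\max\{|u|-2,0\}\,u/|u|$, with $\kappa(0)=0$. Let $H$ be the concatenation of the following homotopies, each stationary outside the indicated ball:
  \begin{align*}
    &f((1-t)u+t\kappa(u))&&(|u|\le 3),\\
    &\beta(\max\{|u|-1,1-t\})&&(|u|\le 2),\\
    &(1-t)y+th(u)&&(|u|\le 1).
  \end{align*}
  The resulting map $g$ is $h$ on the unit ball. It sends $\{1\le|u|\le 3\}$ into $\beta(I)\cup f(E)$, which misses $\{|u|\le 3\}$. Hence its fixed-points are as stated. The track of $x$ runs backwards through $\beta$ and the segment, so $H_*\gamma$ is a null-homotopic loop at $x$. Finally, the segments from $u$ to $h(u)$, with $u$ moving from $0$ to $x'$, join $c_x$ to $c_{x'}$.
\end{proof}

\begin{lemma}
  [cf. \cite{FH}]
  \label{cancellation}
  Suppose that $n\ge 3$ or that $V$ is a simply-connected surface. If $\Fix(f)$ is finite, any two fixed-points are joined by a Nielsen path, and the sum of the indices is zero, then $f$ has a deformation to a fixed-point-free map.
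\end{lemma}

\begin{proof}
  There is a chart $\R^n\cong E\subset U$ whose closed unit ball $D$ contains $\Fix(f)$ in its interior, and such that the paths in $D$ between fixed-points are Nielsen paths. For $n\ge 3$, join the fixed-points successively by Nielsen paths, make their union a smoothly embedded arc by general position, and thicken it. For $n=2$, any chart whose open unit ball contains $\Fix(f)$ will do, and one exists because $\Fix(f)$ lies in one component of $U$.

  Let $\chi$ be a smooth compactly supported function on $E$ equal to $1$ on $\{|y|\le 3\}$. For $x\in D$, let $\theta_x\colon V\to V$ be the time-one map of the vector field $y\mapsto-\chi(y)x$. Then $\theta_x(y)=y-x$ for $|y|\le 2$. Define
  \[
    u\colon(D,\partial D)\to(V,V-0),\quad x\mapsto\theta_x(f(x)).
  \]
  We have $u^{-1}(0)=\Fix(f)$, and the local degree of $u$ at a fixed-point is $(-1)^n$ times the index.

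  Let $\widetilde{V}$ be the universal cover of the component of $V$ containing $E$, let $O$ be the fiber over $0$, and let $\tilde{u}$ be a lift of $u$. If $\alpha$ is a path in $D$ between fixed-points and $\alpha_s$ is a homotopy from $f\circ\alpha$ to $\alpha$, then $\theta_{\alpha(t)}(\alpha_s(t))$ contracts the loop $u\circ\alpha$. So $\tilde{u}$ sends all fixed-points to one point of $O$. Hence $\tilde{u}$ represents zero in $H_n(\widetilde{V},\widetilde{V}-O)\cong\bigoplus_O\Z$.

  The Hurewicz map $\pi_n(\widetilde{V},\widetilde{V}-O)\to H_n(\widetilde{V},\widetilde{V}-O)$ is an isomorphism. For $n\ge 3$, this holds because both spaces are simply-connected and the lower relative homology vanishes. For $n=2$, the pair is $(\R^2,\R^2-0)$ or $(S^2,S^2-0)$, where it is clear. Therefore $u$ is homotopic relative to $\partial D$ to a map into $V-0$. Applying $\theta_x^{-1}$ to this homotopy at each $x\in D$ gives the deformation.
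\end{proof}

\begin{lemma}
  \label{arc}
  Let $n\ge 3$, and let $J\subset U$ be an embedded arc which is a Nielsen path. Let $W\subset U-\Fix(f)$ be an open set containing $J-\partial J$, and let $\eta>0$. There is a deformation of $f$, supported in a compact subset of $W$, which creates no fixed-point and after which the displacement is less than $\eta$ on $J$.
\end{lemma}

\begin{proof}
  Let $h\colon J\times I\to V$ be a homotopy from $f|_J$ to the inclusion, relative to $\partial J$. On a neighborhood of $\partial J$ we have $d(x,h(x,t))<\eta/2$ for all $t$. Take $\lambda\colon J\to I$ equal to $1$ outside this neighborhood and to $0$ outside a compact subarc $J'\subset J-\partial J$, and replace $h$ by $h(x,t\lambda(x))$. Now $h$ is stationary outside $J'$ and $d(x,h(x,1))<\eta/2$ on $J$.

  We have $h(x,t)\ne x$ on $(J'\times 0)\cup(\partial J'\times I)$. Since $J'\times I$ has dimension $2<n$, a perturbation of size less than $\eta/2$ relative to this set gives $h(x,t)\ne x$ on all of $J'\times I$. By the homotopy extension theorem, $h$ extends to a homotopy $\hat{h}\colon U\times I\to V$ of $f$. It satisfies $\hat{h}(x,t)\ne x$ on $W'\times I$ for an open set $J'\subset W'\subset W$. The required deformation is $\hat{h}(x,t\chi(x))$, where $\chi\colon U\to I$ equals $1$ on $J'$ and has compact support in $W'$.
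\end{proof}


\section{Uniform Wecken theorem}\label{Wecken section}

In this section, we prove Theorems \ref{main}, \ref{realization} and \ref{free} by copying the deformations of Section \ref{local section} over $M$. If $(K,L)$ is a patch and $V$ is an open set with $L\cup f(L)\subset V\subset K$, then a deformation of $f\colon\Int L\to V$ is a move, so that Lemma \ref{copy} applies.

\subsection{Creation of fixed-points}

\begin{proposition}
  \label{global creation}
  Let $f$ be a regular map of finite type, let $\{\gamma_i\}$ be a uniform family in $\Lambda_f$, let $m_i$ be bounded integers, and let $\eta>0$. After subdividing, there is a uniform homotopy $H$ from $f$ to a regular map $g$ of finite type, stationary near $\Fix(f)$, such that:
  \begin{enumerate}
    \item $\Fix(g)$ consists of $\Fix(f)$ and distinct new points $x_i,x_i'$ of indices $m_i,-m_i$.

    \item $d(x_i,\gamma_i(0))<\eta$.

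    \item The families $\{H_*\gamma_i\}$, $\{c_{x_i}\}$ and $\{c_{x_i'}\}$ are linked.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume $\eta<\rho$. Let $k\ge 1$ bound the number of members of $\{\gamma_i(0)\}\sqcup\Fix(f)$ in a ball of radius $3\eta$. Put $s=\eta/(10k)$, and subdivide until the mesh is less than $s$. A geodesic of length $\eta/2$ from $\gamma_i(0)$ contains $k+1$ points at least $5s$ apart. So $N_\eta(\gamma_i(0))$ contains $k+1$ vertices more than $3s$ apart. Enumerate the indices, and choose inductively one of these vertices $x_i$ at distance at least $s$ from $\Fix(f)$ and from the vertices chosen before. This is possible because at most $k$ points are relevant and each excludes at most one candidate.

  Move the initial point of $\gamma_i$ to $x_i$ along a short geodesic, as in \eqref{slide}. Then apply simplicial approximation, using one subdivision of $I$ for all $i$, as equicontinuity allows. We obtain a family $\{\beta_i\}$ linked to $\{\gamma_i\}$, where $\beta_i$ is an edge path from $x_i$ with a bounded number of edges, followed by an affine segment to $f(x_i)$ in a simplex. Since $x_i$ is a vertex and $f$ has finite type, the barycentric coordinates of the points $f(x_i)$ take finitely many values. Hence $\{\beta_i\}$ has finite type.

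  Subdivide again so that the closed stars $L_i$ of the $x_i$ are disjoint and miss $\Fix(f)$. Take subcomplexes $K_i$ of bounded diameter whose interiors contain $L_i\cup f(L_i)\cup\beta_i(I)$, and mark $(K_i,L_i)$ with $\beta_i$ and $m_i$. Apply Lemma \ref{creation} to the representatives and copy the moves by Lemma \ref{copy}. The resulting map is regular by Lemma \ref{discrete}. The paths in $\Lambda_g$ given by Lemma \ref{creation} are copied as well and stay in $K_i$, which proves (3).
\end{proof}

\subsection{Cancellation of fixed-points}

Let $f$ be regular. We consider families of finite sets $Q_i\subset\Fix(f)$ with base points $q_i\in Q_i$, subject to the following condition for some $R,R'>0$:
\begin{equation}
  \label{cluster}
  \begin{minipage}{0.82\textwidth}
    Each $x\in Q_i$ is joined to $q_i$ by a path $\alpha$ in $B_R(q_i)$ such that $f\circ\alpha$ is homotopic to $\alpha$ in $B_{R'}(q_i)$ relative to the endpoints.
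  \end{minipage}
\end{equation}
It holds if the paths $c_x$ are linked to the paths $c_{q_i}$, as families indexed by the pairs $(i,x)$ with $x\in Q_i$. Indeed, a path $s\mapsto\gamma_s$ in $\Lambda_f$ between constant paths is a homotopy from $\alpha(s)=\gamma_s(0)$ to $f\circ\alpha$.

We keep two radii for the following reason. If $f$ is changed by a uniform homotopy which is stationary on the $Q_i$, then \eqref{cluster} remains true with a larger $R'$ but with the same paths, and so with the same $R$.

\begin{lemma}
  \label{cluster patch}
  Let $f$ be a regular map of finite type, and assume \eqref{cluster}. After subdividing, there are patches $(K_i,L_i)$ of bounded diameter and open sets $V_i$ with $L_i\cup f(L_i)\subset V_i\subset K_i$ such that:
  \begin{enumerate}
    \item $L_i\subset B_{R+2}(q_i)$ and $L_i\cap\Fix(f)=Q_i\subset\Int L_i$.

    \item Any two points of $Q_i$ are joined by a Nielsen path of $f\colon\Int L_i\to V_i$.

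    \item If $M$ is a uniformly simply-connected surface, then $V_i$ is simply-connected.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $0<\delta<\rho/4$ such that the balls of radius $2\delta$ about the fixed-points are disjoint, and subdivide until the mesh is less than $\delta/2$. Let $L_i$ be the union of the $n$-simplices meeting
  \[
    A_i=B_{R+1}(q_i)-N_\delta(\Fix(f)-Q_i).
  \]
  Then $A_i\subset\Int L_i$, and (1) holds. Since $n\ge 2$, a path as in \eqref{cluster} can be pushed off the $\delta$-balls about the other fixed-points. Thus it is homotopic in $B_{R+1}(q_i)$ to a path in $A_i$. Take $r>\max\{R+2,R'\}$ with $f(B_{R+2}(q_i))\subset B_r(q_i)$ for all $i$. Then (2) holds for any open sets $V_i\supset B_r(q_i)$. If they have bounded diameter, we can take $K_i$ to be the union of the $n$-simplices meeting $V_i$.

  It remains to arrange (3). If $M$ is a sphere, take $V_i=M$. Otherwise $M$ is homeomorphic to the plane. Take a compact connected subsurface of $B_{r+1}(q_i)$ whose interior contains $B_r(q_i)$, and let $V_i$ be the open disc bounded by its outer boundary curve. Every null-homotopy of this curve covers $V_i$. So the $V_i$ have bounded diameter by uniform simple connectivity.
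\end{proof}

\begin{proposition}
  \label{global cancellation}
  Suppose that $n\ge 3$ or that $M$ is a uniformly simply-connected surface. Let $f$ be a regular map of finite type, and let $Q\subset\Fix(f)$ satisfy $\sum_{x\in Q}\ind_x(f)c_x\in D(f)$. Then there is a uniform homotopy, stationary near $\Fix(f)-Q$, from $f$ to a regular map with fixed-point set $\Fix(f)-Q$.
\end{proposition}

\begin{proof}
  Write
  \begin{equation}
    \label{relation}
    \sum_{x\in Q}\ind_x(f)c_x=\sum_im_i(\gamma_i'-\gamma_i)
  \end{equation}
  with linked uniform families and bounded $m_i$. Apply Proposition \ref{global creation} to $\{\gamma_i\}$ and $\{m_i\}$, and let $H,g,x_i,x_i'$ be the result. For $\gamma\in\Lambda_f$, put
  \[
    Q_\gamma=\{x\in Q\mid c_x=\gamma\}\cup\{x_i\mid\gamma_i=\gamma\}\cup\{x_i'\mid\gamma_i'=\gamma\}.
  \]
  The nonempty $Q_\gamma$ are finite and partition $Q\cup\{x_i\}\cup\{x_i'\}$. Comparing the coefficients of $\gamma$ in \eqref{relation}, we find that the indices of $g$ on $Q_\gamma$ add up to zero. Moreover, the paths $c_x$ with $x\in Q_\gamma$ are linked to the paths $H_*\gamma$. For $x\in Q$ this holds because $H_*c_x=c_x$. For $x_i$ and $x_i'$ it follows from Proposition \ref{global creation} (3), as $\{H_*\gamma_i\}$ is linked to $\{H_*\gamma_i'\}$. So, with any base points $q_\gamma$, the nonempty $Q_\gamma$ satisfy \eqref{cluster} for $g$ and some $R,R'$.

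  Color the points $q_\gamma$ with finitely many colors so that points of the same color are more than $2R+4$ apart. For the first color, take the patches of Lemma \ref{cluster patch}; the sets $L_\gamma$ are disjoint. Apply Lemma \ref{cancellation} to the representatives and copy the moves by Lemma \ref{copy}. This uniform homotopy removes the sets $Q_\gamma$ of the first color and is stationary near all other fixed-points. The new map has no further fixed-points and has finite type, so it is regular by Lemma \ref{discrete}.

  The remaining $Q_\gamma$ satisfy \eqref{cluster} for the new map with the same $R$. Hence the same coloring again gives disjoint sets $L_\gamma$ for the second color, and we can repeat the step. After finitely many steps, all the $Q_\gamma$ are removed.
\end{proof}

\begin{theorem}
  \label{realization late}
  Suppose that $n\ge 3$ or that $M$ is a uniformly simply-connected surface. Let $f\colon M\to M$ be uniformly continuous, let $S\subset M$ be separated, and let $m\colon S\to\Z$ be bounded. Then $f$ is uniformly homotopic to a regular map with fixed-point set $S$ and index function $m$ if and only if $\RR(f)=[\sum_{s\in S}m(s)\gamma_s]$ for some equicontinuous family of paths $\gamma_s$ from $s$ to $f(s)$.
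\end{theorem}

\begin{proof}
  If $H$ is a uniform homotopy from such a regular map to $f$, take $\gamma_s=H_*c_s$.

  Conversely, by Proposition \ref{approximation} and Corollary \ref{necessity}, we may assume that $f$ is regular and of finite type. Then $z(f)-\sum_sm(s)\gamma_s\in D(f)$. Choose $0<\eta<\rho$ such that the balls $B_{3\eta}(s)$ are disjoint. Apply Proposition \ref{global creation} to $\{\gamma_s\}$, $\{m(s)\}$ and $\eta$, and put $Q=\Fix(f)\cup\{x_s'\}$. Modulo $D(g)$, we have
  \[
    \sum_{x\in Q}\ind_x(g)c_x\equiv H_*\Bigl(z(f)-\sum_sm(s)\gamma_s\Bigr)\equiv 0.
  \]
  By Proposition \ref{global cancellation}, $f$ is uniformly homotopic to a regular map $h$ whose fixed-points are the points $x_s$, with indices $m(s)$.

  In normal coordinates at $s$, consider the vector field $u\mapsto-\chi(u/\eta)x_s$, where $\chi$ is a fixed smooth function equal to $1$ on the unit ball and supported in the ball of radius $2$. The flows of these fields form an isotopy $\psi_t$ of $M$ with $\psi_1(x_s)=s$, and $\psi_t^{\pm 1}(x)$ are Lipschitz in $(x,t)$. Then $\psi_t\circ h\circ\psi_t^{-1}$ is a uniform homotopy from $h$ to the required map.
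\end{proof}

Taking $S=\emptyset$, we obtain the main theorem.

\begin{theorem}
  \label{main late}
  Suppose that $n\ge 3$ or that $M$ is a uniformly simply-connected surface. A uniformly continuous map $f\colon M\to M$ is uniformly homotopic to a strongly fixed-point-free map if and only if $\RR(f)=0$.
\end{theorem}

\begin{remark}
  \label{surface remark}
  Some condition on surfaces is necessary. Jiang \cite{J2} found a self-map of the pair of pants $P$ which has Nielsen number zero and is not homotopic to a fixed-point-free map. Let $M$ be $P$ with three half-infinite cylinders attached, and let $f$ be the retraction onto $P$ followed by Jiang's map. Then $\RR(f)=0$ by Example \ref{classical}. A uniform homotopy of $f$ has bounded image, so it restricts to a homotopy of self-maps of a larger copy of $P$. Hence it cannot remove all the fixed-points.
\end{remark}

\subsection{Fixed-point-free maps}

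Unbounded coefficients cannot be indices of a regular map, so the proof of Proposition \ref{global cancellation} does not apply to $\overline{\RR}(f)$. Instead, we make the displacement small along arcs joining the fixed-points. The problem then becomes one about vector fields, which can be solved by a perturbation decaying at infinity.

\begin{theorem}
  \label{free late}
  Suppose that $n\ge 3$. A uniformly continuous map $f\colon M\to M$ is uniformly homotopic to a fixed-point-free map if and only if $\overline{\RR}(f)=0$.
\end{theorem}

\begin{proof}
  Necessity is in Corollary \ref{necessity}. For sufficiency, we may assume that $f$ is regular and of finite type. Then $z(f)=\sum_im_i(\gamma_i'-\gamma_i)$ for linked uniform families with $\gamma_i\ne\gamma_i'$ and arbitrary integers $m_i$. Apply Proposition \ref{global creation}, with all integers zero, to the set of nonconstant paths among the $\gamma_i$ and $\gamma_i'$. We get a map $g$ and a new fixed-point $x_\gamma$ for each such path $\gamma$. For a constant path $\gamma=c_x$, put $x_\gamma=x$. Writing $q_i=x_{\gamma_i}$ and $q_i'=x_{\gamma_i'}$, we have
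  \begin{equation}
    \label{flow}
    \sum_{x\in\Fix(g)}\ind_x(g)\,x=\sum_im_i(q_i'-q_i).
  \end{equation}
  The family $\{q_i\}$ is uniformly locally finite, and the pairs $Q_i=\{q_i,q_i'\}$ satisfy \eqref{cluster} for $g$ and some $R,R'$.

  \emph{Step 1.} We change $g$ by a uniform homotopy, preserving its fixed-points and their indices, so that its displacement is less than $\rho$ on a PL arc $J_i\subset B_{R+2}(q_i)$ joining $q_i$ and $q_i'$, for every $i$.

  Color the indices with finitely many colors so that the points $q_i$ of one color are more than $2R+4$ apart. Suppose that the arcs of the earlier colors have been constructed and form a family of finite type, and that $g$ is still regular and of finite type. For the next color, take the patches of Lemma \ref{cluster patch}. A bounded number of earlier arcs meet $L_i$. Enlarge $K_i$ to contain them, and mark the patch with them.

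  Consider a representative patch. Since $n\ge 3$, general position gives a PL embedded Nielsen path $J_i\subset\Int L_i$ between the two points of $Q_i$ whose interior misses the marked arcs. Apply Lemma \ref{arc}, where $W$ is the complement in $\Int L_i$ of $Q_i$ and the marked arcs, and $\eta=\rho/C$ for the constant $C$ of the current triangulation. Copy the moves and the arcs by Lemma \ref{copy}. By Lemma \ref{distortion} (2), the displacement is less than $\rho$ on all the new arcs. The map is unchanged on the earlier arcs and near its fixed-points, and it has no new fixed-point. It is again regular and of finite type, and \eqref{cluster} holds with the same $R$. This completes the induction on the colors.

  \emph{Step 2.} Write $\tau(x)=d(x,g(x))$, and put $v(x)=\exp_x^{-1}g(x)$ on $\{\tau<3\rho\}$. The zeros of this vector field are the fixed-points, and their indices are $(-1)^n\ind_x(g)$. The set $\Fix(g)\cup\bigcup_iJ_i$ is closed in $M$ and lies in $\{\tau<\rho\}$. Choose a codimension zero submanifold $Y\subset\{\tau<\rho\}$ with boundary, closed as a subset of $M$, which contains this set in its interior.

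  Let $Y_0$ be a component of $Y$. The only obstruction to extending $v|_{\partial Y_0}$ to a nowhere zero vector field on $Y_0$ is the relative Euler class in $H^n(Y_0,\partial Y_0)$, with coefficients in the orientation system. If $Y_0$ is noncompact, this group is zero, being dual to the $0$-th locally finite homology. If $Y_0$ is compact, the group is $\Z$ and the class is the sum of the indices of $v$ in $Y_0$. This sum is zero by \eqref{flow}, because $Y_0$ contains $q_i$ if and only if it contains $q_i'$. Hence there is a continuous nowhere zero vector field $w$ on $\{\tau<3\rho\}$ which agrees with $v$ outside $Y$.

  \emph{Step 3.} Put $\mu=\min\{1,\max\{0,\tau/\rho-1\}\}$, and let $\epsilon\colon M\to(0,\rho)$ be a continuous function tending to zero at infinity. On $\{\tau<3\rho\}$, define
  \[
    g_1(x)=\exp_x\bigl(\mu(x)v(x)\bigr),\qquad
    g_2(x)=\exp_x\Bigl(\mu(x)v(x)+(1-\mu(x))\epsilon(x)\frac{w(x)}{|w(x)|}\Bigr).
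  \]
  Both maps agree with $g$ where $\tau\ge 2\rho$, and we extend them by $g$. Since $w=v$ wherever $\mu>0$, the vector defining $g_2$ is nonzero. Its length is less than $3\rho$, so $g_2$ has no fixed-point.

  The map $g_1$ is uniformly continuous, since $g_1(x)=[x,g(x)]_{\mu(x)}$ where $\tau<3\rho$. The map $g_2$ is continuous and $d(g_1(x),g_2(x))\le 2\epsilon(x)$ tends to zero at infinity, so $g_2$ is uniformly continuous as well. It lies within $4\rho$ of $g$, and is therefore uniformly homotopic to $g$.
\end{proof}


\section{Computations}\label{computation section}

In this section, we compare $\RR(f)$ with the uniform Lefschetz class, and then we study lifts to Galois coverings.

\subsection{Uniform Lefschetz class}

For $X\subset M$, the group $H_0^\uf(X)$ of \cite{BW} consists of the sums $\sum_im_ix_i$, with bounded integers $m_i$ and a uniformly locally finite family $\{x_i\}$ in $X$, modulo those sums $\sum_im_i(x_i'-x_i)$ of this kind for which $d(x_i,x_i')$ is bounded. The assignment $\gamma\mapsto\gamma(0)$ induces a map $\HH(f)\to H_0^\uf(M)$, and we denote the image of $\RR(f)$ by $\LL(f)$.

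When the class of \cite{KKT2} is defined, it agrees with $\LL(f)$ up to a sign convention. Indeed, both are invariant under uniform homotopy. For a map as in Proposition \ref{approximation}, the obstruction cocycle of \cite{KKT2} assigns to each $n$-simplex the total index in it, as in the proof of \cite[Theorem 8.3]{KKT2}.

\begin{proposition}
  \label{simply-connected}
  Let $M$ be uniformly simply-connected, let $f\colon M\to M$ be uniformly continuous, and put $F_r=\{x\in M\mid d(x,f(x))\le r\}$. Then $\gamma\mapsto\gamma(0)$ induces an isomorphism
  \[
    \HH(f)\cong\varinjlim_{r\to\infty}H_0^\uf(F_r).
  \]
\end{proposition}

\begin{proof}
  The initial points of a uniform family lie in some $F_r$, so the map is defined. Two uniform families with $d(\gamma_i(0),\gamma_i'(0))$ bounded are linked: by \eqref{slide} we may assume that the initial points agree, and then the loops $\gamma_i\cdot\bar{\gamma}_i'$ contract in sets of bounded diameter. It follows that sending $x\in F_r$ to a minimizing geodesic from $x$ to $f(x)$ gives a well-defined inverse.
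\end{proof}

\begin{lemma}
  \label{uniform implies}
  If $M$ is uniform and simply-connected, then it is uniformly simply-connected.
\end{lemma}

\begin{proof}
  Fix $x_0\in M$ and $r>0$. The given homeomorphisms carry each ball $B_r(x)$ into a fixed ball about $x_0$, which lies in a finite connected subcomplex. The fundamental group of this subcomplex is finitely generated, so it dies in a larger ball about $x_0$. The inverse homeomorphisms carry that ball into $B_{r'}(x)$, with $r'$ independent of $x$.
\end{proof}

The converse fails. For example, $\R^4\#\mathbb{C}P^2$ with a Euclidean end is uniformly simply-connected. It is not uniform, since a neighborhood of the summand does not embed in $\R^4$.

\begin{corollary}
  \label{Lefschetz}
  Let $M$ be uniformly simply-connected, for instance uniform and simply-connected. A uniformly continuous map $f$ with $d(f,1)<\infty$ is uniformly homotopic to a strongly fixed-point-free map if and only if $\LL(f)=0$.
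\end{corollary}

\begin{proof}
  We have $F_r=M$ for large $r$. Combine Theorem \ref{main late}, Proposition \ref{simply-connected} and Lemma \ref{uniform implies}.
\end{proof}

\begin{corollary}
  \label{never forced}
  Let $M$ be noncompact and uniformly simply-connected, with $n\ge 3$. Every uniformly continuous map $f$ with $d(f,1)<\infty$ is uniformly homotopic to a fixed-point-free map.
\end{corollary}

\begin{proof}
  For each vertex $x$, let $\gamma_x$ be a minimizing geodesic from $x$ to $f(x)$. As in the proof of Proposition \ref{simply-connected}, every element of $\overline{\HH}(f)$ is represented by a sum $\sum_xm_x\gamma_x$, and the paths at the two ends of the edges form linked families. In an infinite connected locally finite graph, every integral $0$-chain is the boundary of a possibly infinite $1$-chain. Hence $\overline{\HH}(f)=0$, and Theorem \ref{free late} applies.
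\end{proof}

The next example shows that simple connectivity is not enough in Corollary \ref{Lefschetz}.

\begin{example}
  \label{counterexample}
  Give $\mathbb{C}$ a rotationally symmetric metric with a cylindrical end $S^1\times[0,\infty)$. Complex conjugation is an isometric involution of $S^3\times\mathbb{C}$, whose fixed-point set meets the end in the two sheets $S^3\times\{\pm 1\}\times[0,\infty)$. Let $Z_+$ be $S^2\times S^3$ with a reflection of the second factor, and let $Z_-$ be $S^2\times S^3$ with a reflection of the first. Their fixed-point sets are $S^2\times S^2$ and $S^1\times S^3$. For every integer $k\ge 0$ and both signs, form the equivariant connected sum with $Z_\pm$ at $(*,\pm 1,k+\frac{1}{2})$, in the same way for all $k$. We obtain a simply-connected $5$-manifold $M$ of bounded geometry with an isometric involution $f$ satisfying $d(f,1)<\infty$. It consists of a compact part and an end $E$, which is a union of isometric blocks $M_0,M_1,\ldots$.

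  Choose a vector field $\xi$ on $\Fix(f)$ which is periodic on the end and has nondegenerate zeros, none on the boundaries of the blocks. In a tubular neighborhood of $\Fix(f)$ we have $f(x,s)=(x,-s)$. Composing with a short flow of $-\xi$, cut off in $s$, deforms $f$ to a regular map and shows that
  \[
    \RR(f)=\Bigl[\sum_{\xi(x)=0}\ind_x(\xi)\,c_x\Bigr].
  \]
  By the Poincar\'e-Hopf theorem, the total indices on the two sheets in one block are
  \[
    \chi\bigl((S^3\times S^1)\#(S^2\times S^2)\bigr)=2\quad\text{and}\quad\chi\bigl((S^3\times S^1)\#(S^1\times S^3)\bigr)=-2.
  \]
  So $\LL(f)$ is represented by a finite sum of points. Pushing these along rays, we get $\LL(f)=0$.

  Collapsing the summands and projecting gives a map $q\colon E\to S^1$ such that $q(f(x))$ is the complex conjugate of $q(x)$ and $q=\pm 1$ on the two sheets. For $\gamma\in\Lambda_f$ lying in $E$, write $q(\gamma(t))=\exp(2\pi\sqrt{-1}\,\theta(t))$ with $\theta$ continuous. Then $\theta(0)+\theta(1)$ is an integer whose parity is well defined and locally constant in $\gamma$. Constant paths are even on the first sheet and odd on the second.

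  For $z\in C(f)$, let $s_k(z)$ be the sum of the coefficients of the even paths starting in $M_0\cup\cdots\cup M_k$. If $z=\sum_im_i(\gamma_i'-\gamma_i)\in D(f)$, only the terms within bounded distance of the boundary of this union contribute, so $s_k(z)$ is bounded in $k$. For the representative above, $s_k=2(k+1)$. Therefore $\RR(f)\ne 0$, and $f$ is not uniformly homotopic to a strongly fixed-point-free map.
\end{example}

\subsection{Galois coverings}

Let $G\to M\xrightarrow{\pi}N$ be a Galois covering of a closed connected Riemannian manifold, where $M$ is connected and has the lifted metric. Let $f\colon M\to M$ be a lift of a map $f_N\colon N\to N$. Then $f$ is uniformly continuous, and $f(ax)=\varphi(a)f(x)$ for an endomorphism $\varphi$ of $G$. The group $G_f=\{a\in G\mid\varphi(a)=a\}$ of deck transformations commuting with $f$ acts on $\Lambda_f$.

A \emph{Nielsen class} of $f$ is the set of fixed-points $x$ with $c_x$ in a given path component of $\Lambda_f$, provided this set is nonempty. Since Nielsen paths lift, the image $\pi(\mathbf{F})$ of a Nielsen class $\mathbf{F}$ is a Nielsen class of $f_N$. We denote its index by $i(\mathbf{F})$, and put
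\[
  G_\mathbf{F}=\{a\in G\mid a\mathbf{F}=\mathbf{F}\}.
\]
If $x$ and $ax$ are both fixed, then $\varphi(a)=a$. Hence $G_\mathbf{F}\subset G_f$ and $\pi(\mathbf{F})=\mathbf{F}/G_\mathbf{F}$. For the universal cover, $G_\mathbf{F}$ is the stabilizer of a fixed-point class studied by Jiang, Wang and Zhang \cite{JWZ}.

\begin{theorem}
  \label{covering}
  In this situation, the following hold.
  \begin{enumerate}
    \item $\RR(f)=0$ if and only if no Nielsen class with $i(\mathbf{F})\ne 0$ has amenable $G_\mathbf{F}$.

    \item $\overline{\RR}(f)=0$ if and only if no Nielsen class with $i(\mathbf{F})\ne 0$ has locally finite $G_\mathbf{F}$.
  \end{enumerate}
\end{theorem}

We use the following form of a theorem of Block and Weinberger.

\begin{lemma}
  \label{group}
  Let $A$ be a countable group, and let $m\ne 0$ be an integer. Consider the equation of formal sums
  \begin{equation}
    \label{group equation}
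    m\sum_{a\in A}a=\sum_{s\in\Sigma}\sum_{a\in A}\phi_s(a)(as-a)
  \end{equation}
  for a finite set $\Sigma\subset A$ and functions $\phi_s\colon A\to\Z$. It has a solution if and only if $A$ is not locally finite. It has a solution with bounded $\phi_s$ if and only if $A$ is nonamenable.
\end{lemma}

\begin{proof}
  The equation says that $m=\sum_s(\phi_s(as^{-1})-\phi_s(a))$ for all $a$. If $\Sigma$ generates a finite group, summing over this group gives $m=0$. If $A$ is amenable and the $\phi_s$ are bounded, a right invariant mean gives $m=0$.

  If $A$ is not locally finite, take $\Sigma$ generating an infinite subgroup. On this subgroup the equation can be solved, since its Cayley graph is infinite, connected and locally finite. If $A$ is nonamenable, take $\Sigma$ generating a nonamenable subgroup. Its integral $H_0^\uf$ vanishes by \cite[Theorem 3.1]{BW}, which gives a bounded solution on it. In both cases, copy the solution to every left coset.
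\end{proof}

\begin{proof}
  [Proof of Theorem \ref{covering}]
  A homotopy of $f_N$ lifts to a uniform homotopy $H$ of $f$ and does not change $\varphi$. The map $H_*$ induces a $G_f$-equivariant bijection of path components. It covers the classical correspondence of Nielsen classes, which preserves indices \cite{J1}. So we may assume that $\Fix(f_N)$ is finite.

  Then $f$ is regular. Indeed, $\pi^{-1}(\Fix(f_N))$ is separated. A point of sufficiently small displacement is close to a point $x$ of this set, and $f(x)\in Gx$ is then close to $x$, so $f(x)=x$. Thus $\RR(f)=[z(f)]$. For a Nielsen class $\mathbf{F}$, write $A=G_\mathbf{F}$, and let $x_1,\ldots,x_k$ represent the $A$-orbits in $\mathbf{F}$. The part of $z(f)$ belonging to $\mathbf{F}$ is
  \[
    z_\mathbf{F}=i(\mathbf{F})\sum_{a\in A}c_{ax_1}+\sum_{j=1}^k\ind_{x_j}(f)\sum_{a\in A}(c_{ax_j}-c_{ax_1}).
  \]

  Suppose that $i(\mathbf{F})=0$ or that \eqref{group equation} has a solution for $m=i(\mathbf{F})$. Then $z_\mathbf{F}$ is a sum of multiples of the $A$-translates of finitely many differences $c_y-c_{x_1}$ with $y\in\mathbf{F}$. These are linked by the translates of finitely many paths in $\Lambda_f$. There are finitely many $G_f$-orbits of Nielsen classes. Choose such an expression for one class in each orbit, and translate it to the other classes. If this is possible for every orbit, we get $z(f)\in\overline{D}(f)$, and we get $z(f)\in D(f)$ if the solutions are bounded. By Lemma \ref{group}, this proves the ``if'' parts.

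  Conversely, suppose that $z(f)=\sum_im_i(\gamma_i'-\gamma_i)$ for linked uniform families. Let $\mathcal{C}$ be the path component of $\Lambda_f$ corresponding to $\mathbf{F}$. Keeping only the terms in $\mathcal{C}$, we get
  \begin{equation}
    \label{class relation}
    z_\mathbf{F}=\sum_im_i(\gamma_i'-\gamma_i).
  \end{equation}
  Let $\mathcal{E}\subset\mathcal{C}$ consist of these $\gamma_i,\gamma_i'$ and the paths $c_x$ with $x\in\mathbf{F}$. We claim that the initial points of $\mathcal{E}$ lie within bounded distance of $Ax_1$.

  Let $\epsilon>0$ be small. By the Ascoli-Arzel\`a theorem on $N$, there are $\beta_1,\ldots,\beta_l\in\mathcal{E}$ such that every $\gamma\in\mathcal{E}$ is $\epsilon$-close to $a\beta_j$ for some $j$ and some $a\in G$. Both
  \[
    a\beta_j(1)=af(\beta_j(0))\quad\text{and}\quad f(a\beta_j(0))=\varphi(a)f(\beta_j(0))
  \]
  are then close to $\gamma(1)=f(\gamma(0))$. For $\epsilon$ small enough, depending only on $f$, this forces $\varphi(a)=a$, so that $a\beta_j\in\Lambda_f$. By \eqref{slide} and a geodesic homotopy, $a\beta_j$ lies in the path component of $\gamma$. Hence $a\mathcal{C}=\mathcal{C}$ and $a\in A$, which proves the claim.

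  For $\gamma\in\mathcal{E}$, choose $a(\gamma)\in A$ so that $d(\gamma(0),a(\gamma)x_1)$ is bounded and $a(c_{bx_j})=b$ for $b\in A$. Each element of $A$ equals $a(\gamma_i)$ for a bounded number of $i$. Since the action is proper, the elements $a(\gamma_i)^{-1}a(\gamma_i')$ form a finite set $\Sigma$. Applying $\gamma\mapsto a(\gamma)$ to \eqref{class relation} therefore gives a solution of \eqref{group equation} with $m=i(\mathbf{F})$, which is bounded if the $m_i$ are. Lemma \ref{group} now gives the ``only if'' parts.
\end{proof}

\begin{corollary}
  \label{trichotomy late}
  Let $M$ be the universal cover of $N$, with $n\ge 3$, and let $i(f)$ be the index of $\pi(\Fix(f))$. Then $f$ is uniformly homotopic to a strongly fixed-point-free map if and only if $i(f)=0$ or $G_f$ is nonamenable. It is uniformly homotopic to a fixed-point-free map if and only if $i(f)=0$ or $G_f$ is not locally finite.
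\end{corollary}

\begin{proof}
  As $M$ is simply-connected, $\Fix(f)$ is empty or is a single Nielsen class with stabilizer $G_f$. Apply Theorems \ref{covering}, \ref{main late} and \ref{free late}.
\end{proof}

\begin{example}
  Let $M$ be the universal cover of a product $N_1\times N_2$ of closed connected manifolds, and let $f(x,y)=(x,y_0)$. Then $i(f)=\chi(N_1)$ and $G_f=\pi_1(N_1)$. If $N_2$ is a surface of genus two, then $d(f,1)=\infty$ and $H_0^\uf(M)=0$. Nevertheless, the three cases of Corollary \ref{trichotomy} all occur: take $N_1$ to be a surface of genus two, $(S^1\times S^3)\#(S^2\times S^2)$, and $S^2$, respectively.
\end{example}

\begin{remark}
  Let $M$ be the universal cover of $(S^1\times S^3)\#(S^2\times S^2)$. For the identity map, $i(f)=2$ and $G_f=\Z$. By Corollary \ref{trichotomy late}, there is a uniformly continuous map $g$ with $d(g,1)<\infty$ which has no fixed-point and is not uniformly homotopic to a strongly fixed-point-free map. Thus \cite[Corollary 1.7]{KKT2}, which concerns maps with finitely many fixed-points, needs the additional assumption that the displacement has a positive lower bound outside a compact set.
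\end{remark}


\end{document}
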